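# Laman graphs and 5-connected graphs determine their cameras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viewing graph is solvable if the fundamental matrices on its edges determine generic uncalibrated cameras uniquely, up to a projective transformation. We prove that every Laman graph is solvable. We also prove that every 5-connected graph is solvable, and that 5 is best possible. Both results follow from a sufficient counting condition that can be checked in deterministic polynomial time. For affine cameras we characterize the solvable graphs exactly. We normalize the cameras by the fundamental action of Bråtelund and Rydell.

## 1. Introduction

A *camera* is a $3\times4$ matrix of rank 3, up to scale. Its *centre* is its kernel. Two cameras with distinct centres have a fundamental matrix $F(P,P')$, defined up to scale.

Let $G=(V,E)$ be a graph with $n\ge2$ vertices, and let $P=(P_i)_{i\in V}$ be cameras with distinct centres. A *reconstruction* is a tuple of cameras $Q$ such that $F(Q_i,Q_j)$ is defined and equals $F(P_i,P_j)$ for every edge $ij$. It is *trivial* if there is one $H\in\mathrm{GL}_4$ with $Q_i\propto P_iH$ for all $i$. The pair $(G,P)$ is *solvable* if every reconstruction is trivial. The graph $G$ is *solvable* if this holds for all $P$ outside a proper algebraic subset.

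A *cover* of $G$ is a family of vertex sets, each of size at least 2, such that every edge lies in a member. Repeated members are allowed. A *Laman graph* has $2n-3$ edges, with at most $2k-3$ edges on any $k\ge2$ vertices. A graph is generically rigid in the plane if and only if it has a spanning Laman subgraph [6].

### Previous results

Levi and Werman [7] asked in 2003 which graphs are solvable. The best results known to me are the following.

* **Necessary conditions.** Trager, Osserman and Ponce [14] showed by a dimension count that every cover $\mathcal F$ of a solvable graph satisfies
$$\sum_{X\in\mathcal F}(11|X|-15)\ \ge\ 11n-15. \tag{N}$$
They also constructed solvable graphs with $\lceil(11n-15)/7\rceil$ edges. Solvable graphs are parallel rigid in 3-space [1].
* **Sufficient conditions.** Solvable graphs can be glued along two vertices [12]. Trager, Hebert and Ponce [13] proved solvability for the Laman graphs built from a triangle by adding vertices of degree two. They pointed to a possible connection with Laman graphs in general (see [14, §1]). Three local moves in [14] certify more graphs, but no move applies unless the graph has a cycle of length 3 or 4.
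* **Algorithms.** A rank computation decides whether there are finitely many reconstructions up to projective transformation [14, 2]. Finiteness does not imply uniqueness [1]. The general tests for uniqueness use Gröbner bases and have reached 90 vertices [1, 2].
* **Affine cameras.** Pedroni et al. [10] gave a linear-algebraic test, together with some necessary and some sufficient conditions. They compared affine solvability experimentally with parallel rigidity.

### New results

**Theorem 1.** *Let $G$ be connected. Suppose that every cover $\mathcal F$ with at least two members satisfies*
$$\sum_{X\in\mathcal F}(7|X|-10)\ >\ 7n-10. \tag{S}$$
*Then $G$ is solvable. The hypothesis can be decided in deterministic polynomial time.*

We say that such a graph *satisfies* (S).

**Theorem 2.**

1. *Every graph with a spanning Laman subgraph is solvable.*
2. *Every 5-connected graph is solvable. Infinitely many 4-connected graphs are not.*

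Part 2 does not follow from part 1, because 5-connected graphs need not be rigid in the plane [9]. I know of no earlier proof that any fixed connectivity forces solvability.

**Corollary 3.** *Asymptotically almost surely, the random graph process becomes solvable at the moment its minimum degree reaches 2. For fixed $d\geq 3$, a random $d$-regular graph is asymptotically almost surely solvable if and only if $d\ge4$.*

An *affine camera* has last row proportional to $(0,0,0,1)$. In the affine model, reconstructions must be affine and are compared up to affine transformations.

**Theorem 4.** *Let $G$ be connected, and let $P$ be real cameras whose distinct centres span a plane. Then $(G,P)$ is solvable if and only if the planar bar framework on $G$ with joints at the centres is infinitesimally rigid. The same holds in the affine model. In particular, $G$ is solvable for generic affine cameras if and only if it has a spanning Laman subgraph.*

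I do not obtain a full characterization for general projective cameras. Section 6 proves that no count of the form (N) or (S) can give one.

### Method

Bråtelund and Rydell [3] studied when cameras with prescribed fundamental matrices exist. Their tool is the *fundamental action*, which changes coordinates separately in each image. In their cycle theorem it reduces the fundamental matrices to differences of points in 3-space, up to one scalar per edge.

We use this action to normalize the cameras. We view a reconstruction as a parallel redrawing of the centres, in the sense of [15], twisted by one scalar per edge. The main step shows that each dependency among the twisted equations costs at least $3/2$ in transcendence degree.

The choice of a vertex by a weighted count follows Lovász and Yemini [9]. Raz [11] proved a related dimension bound for line configurations indexed by Laman graphs. I recall the strategy of trading dependencies against transcendence degree, one vertex at a time, from work on body–pin rigidity, but cannot supply a reference. No result from that work is used.

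## 2. Normal form and blocks

We use two standard facts [4, Chapter 9], [3, Propositions 1.1 and 2.1].

* **(F1)** Two pairs of cameras, each with distinct centres, have the same fundamental matrix if and only if they differ by one projective transformation.
* **(F2)** $F(A^{-1}P,B^{-1}P')=A^TF(P,P')B$ for $A,B\in\mathrm{GL}_3$.

By (F2), multiplying both $P_i$ and $Q_i$ on the left by an invertible matrix $A_i$ preserves reconstructions and triviality. If no centre is at infinity, we may therefore assume
$$P_i=[\,I\mid -t_i\,],\qquad\text{with centre } c_i=\binom{t_i}{1}.$$
Writing $e_k$ for the standard basis vectors, we have
$$P_ic_j=t_j-t_i,\qquad P_i-P_j=(t_j-t_i)e_4^T. \tag{1}$$

We prove Theorem 1 over $\mathbb C$. The real case follows: if $P$ and $Q$ are real, then $H$ can be chosen real, by (F1) on one edge and Lemma 5 below.

The set of $t\in\mathbb C^{3n}$ for which $(G,P)$ is not solvable is constructible over $\mathbb Q$, by Chevalley's theorem. So it suffices to treat *generic* $t$, meaning that the $3n$ coordinates are algebraically independent over $\mathbb Q$.

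Fix any tuple of cameras $Q$. A *block* is a set of the form
$$\{i\in V: Q_i\propto P_iH\},\qquad H\in\mathrm{GL}_4,$$
that has at least two elements. If $Q$ is a reconstruction, the blocks cover $G$ by (F1). It is trivial exactly when $V$ is a block.

**Lemma 5.** *Two vertices of a block determine its matrix $H$ up to scale. Hence distinct blocks share at most one vertex.*

*Proof.* Suppose $H$ and $H'$ both work for $i$ and $j$. Then $M=H'H^{-1}$ satisfies $P_iM=\alpha P_i$ and $P_jM=\beta P_j$. So
$$M=\alpha I+c_ib=\beta I+c_jb'$$
for some rows $b,b'$. The matrix $(\alpha-\beta)I$ has rank at most 2, so $\alpha=\beta$. Since $c_i,c_j$ are independent, $b=b'=0$. ∎

Within a block, write $Q_i=\alpha_iP_iH$ and put $\mu_{ij}=\alpha_i/\alpha_j$. Then $\mu_{ij}\mu_{jk}=\mu_{ik}$ within the block. Consider the following linear condition on vectors $x_i,x_j\in\mathbb C^3$:
$$x_i-\mu_{ij}x_j\in\mathbb C\,(t_i-t_j). \tag{2}$$
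By (1), the vectors $x_i=Q_i\xi$ satisfy (2) for every $\xi\in\mathbb C^4$.

**Lemma 6.** *Let $Y$ be a subset of a block, with no three centres collinear, and let $j\in Y$. The solutions of (2) for all pairs in $Y$ are exactly*
$$x_i=\mu_{ij}P_iy\quad(i\in Y),\qquad y\in\mathbb C^4.$$
*The vector $y$ is unique if $|Y|\ge2$. It is unique modulo $c_j$ if $Y=\{j\}$.*

*Proof.* These tuples are solutions, and the case $|Y|=1$ is clear. For a pair $\{i,j\}$, the solution space has dimension 4 and the parametrization is injective. For any further $k\in Y$, the vector $x_k-\mu_{kj}P_ky$ is a multiple of both $t_k-t_i$ and $t_k-t_j$. So it is zero. ∎

## 3. The blocks are sparse

For a family $\mathcal A$ of sets of size at least 2, put
$$w(\mathcal A)=\sum_{X\in\mathcal A}(7|X|-10).$$
A nonempty family is *overloaded* if $w(\mathcal A)>7\,|\bigcup\mathcal A|-10$. A family is *sparse* if it has no overloaded subfamily.

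**Theorem 7.** *For generic $t$ and any tuple of cameras $Q$, the blocks form a sparse family.*

### 3.1 The inductive statement

Multiply the $Q_i$ by scalars that are algebraically independent over the field generated by $t$ and all the $\mu_{ij}$. This does not change the blocks. Afterwards, the $\mu_{ij}$ along any forest are algebraically independent over $\mathbb Q(t)$.

A *system* $\mathcal S=(X,\mathcal B)$ consists of a set $X\subseteq V$ and a family $\mathcal B$ of subsets of $X$. The members must have size at least 2 and lie in pairwise distinct blocks. Two vertices are *linked* if they lie in a common member. We attach two objects to a system.

* The field $K(\mathcal S)$ is the algebraic closure in $\mathbb C$ of the field generated by the coordinates of the $t_i$ for $i\in X$ and the $\mu_{ij}$ for linked pairs. Let $\tau$ be its transcendence degree over $\mathbb Q$.
* The space $\Gamma(\mathcal S)\subseteq(\mathbb C^3)^X$ consists of the solutions of (2) for all linked pairs. Let $\gamma$ be its dimension.

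The space $\Gamma(\mathcal S)$ has a basis with entries in $K(\mathcal S)$. It contains $Q\xi:=(Q_i\xi)_{i\in X}$ for every $\xi\in\mathbb C^4$. We will prove that every system satisfies
$$2\tau+3\gamma+w(\mathcal B)\le15|X|. \tag{3}$$

First we show that (3) implies
$$w(\mathcal B)\le7|X|-10\qquad\text{when }|X|\ge2. \tag{4}$$
Let the graph of linked pairs on $X$ have $\kappa$ components. A spanning forest gives $\tau\ge4|X|-\kappa$. Restricting the solutions $Q\xi$ to each component gives $\gamma\ge3\kappa$. If $\kappa=1$, then $\gamma\ge4$, because linked cameras $Q_i,Q_j$ have distinct centres. In all cases $3\gamma-2\kappa\ge10$, and (4) follows.

Theorem 7 is (4) applied to each subfamily of blocks and its union. It remains to prove (3).

### 3.2 Choosing a vertex

We use induction on $|X|+\sum_{B\in\mathcal B}|B|$. The case $X=\emptyset$ is trivial, so let $X\neq\emptyset$.

We claim that $w(\mathcal B)<7|X|$. This is clear if $\mathcal B$ is empty. Otherwise, keep $X$ and remove one vertex from one member, discarding that member if it becomes a singleton. This lowers $w$ by 7 or 4. The smaller system satisfies (4) by induction, so $w(\mathcal B)\le7|X|-3$.

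Since $w(\mathcal B)=\sum_{v\in X}\sum_{B\ni v}(7-10/|B|)$, some vertex $v$ satisfies
$$\sum_{B\ni v}\Bigl(7-\frac{10}{|B|}\Bigr)<7. \tag{5}$$
A pair contributes 2 to this sum, and a larger member contributes at least $11/3$. Let $B_1,\dots,B_r$ be the members containing $v$. There are three possibilities:

* $r\le1$;
* $r=2$, and at least one of the two members is a pair;
* $r=3$, and all three members are pairs.

Delete $v$ from $X$ and from all members, discarding singletons. Call the result $\mathcal S'$, and write
$$K=K(\mathcal S'),\qquad L=K(\mathcal S),\qquad \Gamma'=\Gamma(\mathcal S'),\qquad \rho=\operatorname{trdeg}(L/K).$$
Let $\Delta\gamma$ and $\Delta w$ be the changes in $\gamma$ and $w$ from $\mathcal S'$ to $\mathcal S$. By induction, it suffices to prove
$$2\rho+3\Delta\gamma+\Delta w\le15. \tag{6}$$

Choose $u_a\in B_a\setminus\{v\}$ for each $a$. These vertices are distinct by Lemma 5. Put
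$$\nu_a=\mu_{vu_a},\qquad d_a=t_{u_a}-t_v.$$
The field $L$ is algebraic over $K(t_v,\nu_1,\dots,\nu_r)$, so $\rho\le3+r$.

Let $H_a$ be the matrix of the block containing $B_a$, scaled so that $Q_v=P_vH_a$. Then
$$\nu_aQ_{u_a}=P_{u_a}H_a,\qquad H_a-H_b=c_vh_{ab}\quad(a\ne b) \tag{7}$$
for some rows $h_{ab}$. The second identity holds because $P_v(H_a-H_b)=0$. **Each $h_{ab}$ is nonzero**, because the blocks are distinct.

### 3.3 At most one member

If $r=0$, then $\rho\le3$, $\Delta\gamma=3$ and $\Delta w=0$.

If $r=1$, then $\rho\le4$. By Lemma 6, $(\Delta\gamma,\Delta w)$ is $(1,4)$ when $B_1$ is a pair, and $(0,7)$ otherwise.

In each case (6) holds.

### 3.4 Two members

The following construction and Lemma 8 apply to any two members containing $v$, one of which is a pair. We will use them again when $r=3$.

Let $B_1=\{v,u\}$, $Y=B_2\setminus\{v\}$, $j=u_2$ and $\nu=\nu_1/\nu_2$. If $|Y|\ge2$, let $D$ be the space of all row vectors of length 3. If $Y=\{j\}$, let $D$ be the space of rows $\ell$ with $\ell(t_j-t_u)=0$.

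For $x\in\Gamma'$, Lemma 6 gives a vector $y$ with $x_i=\mu_{ij}P_iy$ for all $i\in Y$. For $\ell\in D$, the number $\ell P_uy$ is independent of the choice of $y$, by (1). For $z\in\mathbb C$, define
$$N_z=\{\ell\in D:\ \ell(P_uy-zx_u)=0\text{ for all }x\in\Gamma'\}.$$

**Lemma 8.** *Every $\ell\in N_\nu$ satisfies $\ell d_1=0$. If $N_\nu\ne0$, then $\nu\in K$, and $t_v$ lies in the affine subspace*
$$\{p\in\mathbb C^3:\ \ell(p-t_u)=0\text{ for all }\ell\in N_\nu\}.$$
*This subspace is defined over $K$ and has codimension $\dim N_\nu$.*

*Proof.* For $x=Q\xi$ we may take $y=H_2\xi/\nu_2$. Also $\nu x_u=P_uH_1\xi/\nu_2$ by (7). So every $\ell\in N_\nu$ satisfies
$$0=\ell P_u(H_2-H_1)=-(\ell d_1)\,h_{21}.$$
Hence $\ell d_1=0$.

The space $N_z$ is the kernel of a pencil $\Phi-z\Psi$ of maps $D\to(\Gamma')^*$, where $\Phi$ and $\Psi$ are defined over $K$. Here $\Psi(\ell)$ is the functional $x\mapsto\ell x_u$. The map $\Psi$ is injective, because $Q_u$ has rank 3. So some maximal minor of $\Phi-z\Psi$ is a nonzero polynomial in $K[z]$.

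If $N_\nu\ne0$, then $\nu$ is a root of this polynomial. Thus $\nu\in K$, and $N_\nu$ is defined over $K$. ∎

Now suppose $r=2$. By Lemma 6, a tuple $x\in\Gamma'$ extends to $\Gamma(\mathcal S)$ exactly when some admissible $y$ satisfies $\nu_2P_vy-\nu_1x_u\in\mathbb Cd_1$. By (1), this is equivalent to
$$\ell(P_uy-\nu x_u)=0\qquad\text{for all }\ell\in D\text{ with }\ell d_1=0.$$
The extension is unique, because $d_1,d_2$ are independent.

These rows $\ell$ form a space of dimension $k$, where $k=1$ if $|Y|=1$ and $k=2$ otherwise. By Lemma 8, this space contains $N_\nu$. With $\sigma=\dim N_\nu$, we get
$$\Delta\gamma=\sigma-k,\qquad\Delta w=5+3k.$$
So (6) reads $2\rho+3\sigma\le10$.

If $\sigma=0$, this follows from $\rho\le5$. If $\sigma\in\{1,2\}$, Lemma 8 gives $\rho\le(3-\sigma)+1$. Then $2\rho+3\sigma\le8+\sigma\le10$.

### 3.5 Three pairs

Relabel so that $u_a=a$ for $a=1,2,3$. By genericity, $d_1,d_2,d_3$ is a basis of $\mathbb C^3$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the dual basis of rows.

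The conditions (2) at $v$ say that $\varepsilon_bx_v=\nu_a\varepsilon_bx_a$ whenever $a\ne b$. So $x\in\Gamma'$ extends to $v$, uniquely, exactly when the three linear forms
$$f_1=\varepsilon_1(\nu_2x_2-\nu_3x_3),\quad f_2=\varepsilon_2(\nu_3x_3-\nu_1x_1),\quad f_3=\varepsilon_3(\nu_1x_1-\nu_2x_2)$$
vanish at $x$. Put
$$W=\{p\in\mathbb C^3:\ p_1f_1+p_2f_2+p_3f_3=0\text{ on }\Gamma'\},\qquad\sigma=\dim W.$$
The space $W$ is defined over $L$. We have $\Delta\gamma=\sigma-3$ and $\Delta w=12$, so (6) reads
$$2\rho+3\sigma\le12. \tag{8}$$
We establish two bounds on $\rho$.

**Bound A.** *If $W$ contains one, two or three of $e_1,e_2,e_3$, then $\rho$ is at most $4$, $2$ or $1$, respectively.*

Suppose $e_1\in W$. The row $\varepsilon_1$ annihilates $t_2-t_3$, so it lies in the space $N_{\nu_2/\nu_3}$ attached to the members $B_2,B_3$. By Lemma 8, $\nu_2/\nu_3\in K$, and the plane through $t_v,t_2,t_3$ is defined over $K$. The same holds cyclically.

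The three planes have independent normals. In the three cases, $t_v$ therefore contributes at most $2,1,0$ to $\rho$, and the $\nu_a$ contribute at most $2,1,1$. This proves Bound A.

For the second bound, consider the $K$-derivations $\partial:L\to\mathbb C$. They form a complex vector space of dimension $\rho$. Each is determined by
$$\delta=\partial t_v\in\mathbb C^3\qquad\text{and}\qquad\lambda_a=\partial\nu_a/\nu_a\quad(a=1,2,3).$$
Put $g=(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2)$, so that $g_1+g_2+g_3=0$.

Let $p\in W\cap L^3$. The form $\sum p_af_a$ vanishes on a basis of $\Gamma'$ with entries in $K$. Differentiating its coefficients shows that
$$\sum_a(\partial p_a)f_a+\sum_ap_a\,\partial f_a$$
also vanishes on $\Gamma'$. Every $f_a$ vanishes at $Q\xi$, because this tuple extends to $v$. Hence $\sum_a p_a(\partial f_a)(Q\xi)=0$ for all $\xi$.

We compute these terms. Differentiating the constants $\varepsilon_1d_a$ gives $(\partial\varepsilon_1)d_a=\varepsilon_1\delta$ for every $a$. So $\partial\varepsilon_1$ annihilates $t_2-t_3$, and $(\partial\varepsilon_1)P_2=(\partial\varepsilon_1)P_3$. By (7) and (1),
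$$(\partial\varepsilon_1)(\nu_2Q_2-\nu_3Q_3)=(\partial\varepsilon_1)P_2c_v\,h_{23}=-(\varepsilon_1\delta)\,h_{23}.$$
Also $\nu_2\varepsilon_1Q_2=\nu_3\varepsilon_1Q_3=\varepsilon_1Q_v$ by (2). Therefore
$$(\partial f_1)(Q\xi)=\bigl(g_1\,\varepsilon_1Q_v-(\varepsilon_1\delta)\,h_{23}\bigr)\xi,$$
and the same holds cyclically. Writing $(h_1,h_2,h_3)=(h_{23},h_{31},h_{12})$, we obtain
$$\sum_{a=1}^3p_ag_a\,\varepsilon_aQ_v=\sum_{a=1}^3p_a(\varepsilon_a\delta)\,h_a. \tag{9}$$
By linearity, (9) holds for every $p\in W$. The three rows $\varepsilon_aQ_v$ are independent, and each $h_a$ is nonzero.

**Bound B.** *If $W$ contains a vector with at least two nonzero entries, then $\rho\le4$. If moreover $\rho=4$, then every $\delta\in\mathbb C^3$ arises from some derivation.*

Suppose $\delta=0$. Applied to that vector, (9) forces two entries of $g$ to vanish. So $g=0$, that is, $\lambda_1=\lambda_2=\lambda_3$. The linear map $\partial\mapsto\delta$ therefore has kernel of dimension at most 1. This proves Bound B.

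We now check (8).

* If $\sigma=0$, use $\rho\le6$.
* If $\sigma=1$, then Bound A or Bound B gives $\rho\le4$.
* If $\sigma=3$, then Bound A gives $\rho\le1$.
* If $\sigma=2$, we need $\rho\le3$. Bound B applies, so we need only exclude $\rho=4$.

Suppose then that $\sigma=2$ and $\rho=4$. Choose $a$ such that $p_a$ is not identically zero on $W$. By Bound B, there is a derivation with $\delta=d_a$. The right side of (9) is then $p_ah_a$. So for $p\in W$,
$$(p_1g_1,\,p_2g_2,\,p_3g_3)=0\iff p_a=0.$$
In particular $g\ne0$. Since its entries sum to zero, at most one of them vanishes.

The plane $W$ contains a nonzero vector with $p_a=0$. This vector is supported on the zero entries of $g$, so it is a multiple of some $e_b$ with $b\ne a$. Thus $e_b\in W$. Repeating the argument with $b$ in place of $a$ gives $e_c\in W$ for some $c\ne b$. Bound A now gives $\rho\le2$, a contradiction.

This proves (8), and with it (3) and Theorem 7. ∎

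## 4. Solvable graphs

We use three immediate properties of sparsity.

* A single set is not overloaded.
* Two sets that share two vertices form an overloaded family. So a sparse cover containing $V$ equals $\{V\}$.
* Deleting a vertex from a member of size at least 3 preserves sparsity. In each affected subfamily, $w$ drops by 7 and the union loses at most one vertex.

**Lemma 9.** *A connected graph satisfies* (S) *if and only if $\{V\}$ is its only sparse cover.*

*Proof.* A sparse cover has $w\le7n-10$. Under (S) it therefore has one member, which must be $V$.

Conversely, suppose that a cover with at least two members has $w\le7n-10$. Repeatedly replace an overloaded subfamily by its union. Each step strictly lowers both $w$ and the number of members, so we reach a sparse cover. It is not $\{V\}$, because either no step was taken or now $w<7n-10$. ∎

### Proof of Theorem 1

For generic $t$, the blocks of any reconstruction form a sparse cover, by Theorem 7. By Lemma 9, $V$ is a block. So the reconstruction is trivial.

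For the algorithm, start with the cover by single edges. While there is an overloaded subfamily, choose an inclusion-minimal one and replace it by its union. After fewer than $|E|$ steps we reach a sparse cover.

Let $\mathcal C$ be any sparse cover. We claim that every set produced by the algorithm lies in a member of $\mathcal C$. This holds initially. Let $\mathcal A$ be the subfamily chosen at some step, and group its sets by the member of $\mathcal C$ that contains them. Let $Y_1,\dots,Y_q$ be the unions of the groups. They arise by shrinking distinct members of $\mathcal C$, so they form a sparse family. If $q\ge2$, then no group is overloaded, by minimality. Hence
$$w(\mathcal A)\le\sum_{j=1}^q(7|Y_j|-10)\le7\,\Bigl|\bigcup\mathcal A\Bigr|-10,$$
a contradiction. So $q=1$, which proves the claim. By Lemma 9, the algorithm outputs $\{V\}$ exactly when (S) holds.

To find an overloaded subfamily, maximize $w(\mathcal A)-7|\bigcup\mathcal A|$ over the subfamilies containing a prescribed member, and try each member in turn. This is the standard project-selection problem: a set $X$ earns $7|X|-10$, and each vertex used costs 7. One minimum cut solves it. A minimal overloaded subfamily is found by repeating the test with single members omitted. The total time is polynomial. ∎

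The claim is also useful when (S) fails. For generic cameras on any graph, the cameras in each output set are determined up to one projective transformation.

### Proof of Theorem 2

**Part 1.** Let $\mathcal F$ be a cover with $b\ge2$ members, and put $M=\sum_{X\in\mathcal F}|X|$. Counting the edges of a spanning Laman subgraph gives $2M-3b\ge2n-3$. Hence
$$M-n\ge\tfrac32(b-1)>\tfrac{10}7(b-1),$$
which is (S).

**Part 2.** By Lemma 9, it suffices to show that a 5-connected graph has no sparse cover with two or more members. Take a counterexample $(G,\mathcal F)$ with the fewest vertices. Add edges so that every member of $\mathcal F$ is a clique.

Since $w(\mathcal F)<7n$, some vertex $v$ satisfies (5). A member of size at least 5 contributes at least 5 to that sum. So if $v$ lies in several members, they are either three pairs, or a pair and a set of size at most 4. In both cases $v$ has degree at most 4, which is impossible.

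Thus $v$ lies in exactly one member $X$, and $|X|\ge6$. Since $X\ne V$, we have $n\ge7$. The neighbours of $v$ form a clique, so every vertex cut of $G-v$ is also a vertex cut of $G$. Hence $G-v$ is 5-connected. Replacing $X$ by $X\setminus\{v\}$ gives a sparse cover of $G-v$ with at least two members. This contradicts minimality.

For sharpness, take a 4-regular, 4-edge-connected graph on $q\ge16$ vertices, such as the square of a cycle. Replace each vertex by a $K_4$, attaching its four edges to the four different vertices of that $K_4$.

Deleting at most three vertices leaves each $K_4$ nonempty and destroys at most three connecting edges. So the new graph is 4-connected. It has $n=4q$ vertices. Its cover by the $q$ cliques and the $2q$ connecting edges gives
$$\sum(11|X|-15)=29q+14q<44q-15=11n-15.$$
This violates (N), so the graph is not solvable. ∎

### Proof of Corollary 3

A solvable graph with $n>3$ has minimum degree at least 2 [7]. Asymptotically almost surely, the random graph process becomes rigid in the plane at the moment its minimum degree reaches 2 [8, Theorem 1.1]. For $d\ge4$, a random $d$-regular graph is asymptotically almost surely rigid in the plane [5]. Theorem 2(1) applies in both cases.

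A cubic graph with $n>30$ has $7|E|<11n-15$, so it violates (N). ∎

## 5. Coplanar centres and affine cameras

*Proof of Theorem 4.* Choose coordinates in which all centres are finite and every $t_i$ has third coordinate zero. Use the normal form of Section 2 over $\mathbb R$. With $\ell=(0,0,1)$, we have $\ell P_i=e_3^T$ for all $i$. Put
$$R=\{x\in(\mathbb R^3)^V:\ x_i-x_j\in\mathbb R(t_i-t_j)\text{ for all }ij\in E\}.$$
This space contains the 4-dimensional subspace $R_0=\{(P_iy)_{i\in V}:y\in\mathbb R^4\}$.

The third coordinate of any $x\in R$ is constant. Rotating the first two coordinates through a right angle turns the remaining conditions into the equations of an infinitesimal motion of the planar framework. So $R=R_0$ exactly when the motion space has dimension 3, that is, when the framework is infinitesimally rigid.

Suppose $R=R_0$, and let $Q$ be a reconstruction. By (2), $\ell Q_i=\mu_{ij}\ell Q_j$ on each edge, and these rows are nonzero. Since $G$ is connected, we can rescale the $Q_i$ so that all the rows $\ell Q_i$ are equal. Then $\mu_{ij}=1$ on every edge. Each column of $Q$ now lies in $R=R_0$, so $Q_i=P_iH$ for one matrix $H$. This matrix is invertible, because adjacent cameras $Q_i,Q_j$ have distinct centres.

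Suppose instead that $x\in R\setminus R_0$. After subtracting a constant vector, we may assume $\ell x_i=0$ for all $i$. For small $\eta\ne0$, put
$$Q_i=P_i+\eta\,x_ie_1^T.$$
For each edge $ij$ there is a $y$ with $x_i=P_iy$ and $x_j=P_jy$, as in Lemma 6. The pairs $(P_i,P_j)$ and $(Q_i,Q_j)$ then differ by the invertible matrix $I+\eta ye_1^T$. So $Q$ is a reconstruction.

If it were trivial, say $Q_i=\alpha_iP_iH$, then $\ell Q_i=\ell P_i=e_3^T$ would force all $\alpha_i$ to be equal. Comparing first columns would give $x\in R_0$, a contradiction.

Finally, the centres of affine cameras lie on the original plane at infinity. In our coordinates, $Q_i$ is affine exactly when $\ell Q_i\propto e_3^T$. So the nontrivial reconstruction above is affine. Also, if $Q$ is affine and $Q_i\propto P_iH$, then $e_3^TH\propto e_3^T$, so $H$ is an affine transformation of the original space. Both directions therefore hold in the affine model.

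Generic affine cameras have generic centres in that plane, so the last assertion follows from Laman's theorem [6]. ∎

Together with Theorem 2(1), this shows that every graph solvable in the affine model is solvable in the projective model.

## 6. The limits of counting

Up to strictness, conditions (N) and (S) are the cases $\theta=15/11$ and $\theta=10/7$ of
$$\sum_{X\in\mathcal F}(|X|-\theta)>n-\theta\quad\text{for all covers with at least two members}. \tag{$S_\theta$}$$
This condition becomes stronger as $\theta$ grows.

**Proposition 10.** *For every $\theta<11/8$, some graph satisfies $(S_\theta)$ but is not solvable.*

*Proof.* For $s\ge1$, take a path $v_0,\dots,v_{2s}$ and an extra vertex $o$. Join $v_i$ to $o$ by two paths of length two when $i$ is even, and by one such path when $i$ is odd. All midpoints are new vertices. This graph $G_s$ has $n=5s+4$ vertices and $m=8s+4$ edges.

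*The count.* Let $e(X)$ be the number of edges inside $X$. We claim that
$$8|X|-5e(X)\ge12\qquad\text{when }|X|\ge3.$$
This is clear if $X$ induces a forest. Otherwise $X$ contains $o$, which contributes 8, and it contains some $v_i$. Each maximal run of consecutive $v_i$ in $X$, together with its midpoints in $X$ and their edges, contributes at least
$$5+\#\{\text{odd }i\text{ in the run}\}-\#\{\text{even }i\text{ in the run}\}\ge4.$$
Any other midpoint contributes at least 3. This proves the claim.

The claim says that $5(e(X)-1)\le8(|X|-2)-1$. Since $|X|-2\le5s+2$, it follows that
$$(5s+2)(e(X)-1)\le(8s+3)(|X|-2).$$
This also holds when $|X|=2$. With $\theta_s=(11s+4)/(8s+3)$, it reads
$$(2-\theta_s)\,e(X)\le|X|-\theta_s,$$
and equality holds for $X=V$. Summing over a cover gives $\sum(|X|-\theta_s)\ge n-\theta_s$. So $G_s$ satisfies $(S_\theta)$ for all $\theta<\theta_s$, and $\theta_s\to11/8$.

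*Non-solvability.* Assignments of rank-2 matrices, up to scale, to the edges form a variety of dimension $7m$. For a path $o,y,v_i$, take the epipole of $o$ in image $y$ and transfer it to an epipolar line in image $v_i$. If the matrices come from cameras, this line passes through the image of $c_o$.

For even $i$, the two such lines meet in a point $q_i$. For odd $i$, the epipolar lines of $q_{i-1}$ and $q_{i+1}$ meet in a point $q_i$. These constructions are defined on an open set that contains the matrices of generic cameras. For such cameras, every $q_i$ is the image of $c_o$.

For odd $i$, the line coming from the path $o,y,v_i$ must therefore pass through $q_i$. This is a nontrivial linear condition on the matrix of the edge $yv_i$. That matrix is not used in constructing any $q_j$, and it appears in none of the other conditions. So the $s$ conditions lower the dimension by $s$.

The fundamental matrices of generic cameras thus vary in dimension at most $7m-s=11n-16$. The generic fibre of the map from cameras to matrices has dimension at least 16. This also holds over $\mathbb R$, by the constant rank theorem. The trivial reconstructions have dimension only 15, so $G_s$ is not solvable. ∎

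For $\theta>15/11$, the large solvable graphs with $\lceil(11n-15)/7\rceil$ edges from [14] violate even the non-strict form of $(S_\theta)$. Together with Proposition 10, this shows that no value of $\theta$ characterizes solvability.

The infimum of the $\theta$ for which $(S_\theta)$ is sufficient lies between $11/8$ and $10/7$. These values correspond to $8/5$ and $7/4$ edges per camera. Its exact value remains open.
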